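\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}

\newcommand{\FF}{\mathfrak{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\irr}[1]{{\rm Irr}(#1)}
\newcommand{\irrh}[1]{{\rm Irr}_{H}(#1)}
\newcommand{\irrf}[1]{{\rm Irr}_{\mathfrak{F}'}(#1)}
\newcommand{\cent}[2]{{\bf C}_{#1}(#2)}
\newcommand{\oh}[2]{{\bf O}_{#1}(#2)}
\newcommand{\nor}{\trianglelefteq}

\begin{document}

\title[Restriction of head characters]{An elementary proof of the restriction theorem for head characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Felipe, Gilabert and Sanus described how the head characters of a finite solvable group, and more generally its $\FF'$-characters, restrict to normal subgroups. We give a short proof of their theorem, in its full generality, that uses only textbook results. Their description of the common kernel of these characters is then recovered by counting.
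\end{abstract}

\maketitle

\section{Introduction}

Throughout, groups are finite and characters are complex. Let $G$ be a solvable group and let $C$ be a Carter subgroup of $G$, that is, a nilpotent subgroup equal to its own normalizer. I.~M.~Isaacs \cite{I22} singled out $|C:C'|$ irreducible characters of $G$, which he named \emph{head characters}. The purpose of this note is to give a simpler proof of the following theorem of M.~J.~Felipe, I.~Gilabert and L.~Sanus \cite{FGS}.

\begin{ThmA}
Suppose that $\chi$ is a head character of a solvable group $G$ with Carter subgroup $C$, and that $N\nor G$.
\begin{enumerate}
\item[(a)] Exactly one irreducible constituent $\theta$ of $\chi_N$ is $C$-invariant.
\item[(b)] Some constituent $\gamma$ of $\chi_{NC}$ is a head character of $NC$. It extends $\theta$, and every head character of $NC$ occurring in $\chi_{NC}$ equals $\lambda\gamma$ for a linear character $\lambda$ of $NC/N$.
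\item[(c)] The quotient $\chi(1)/\gamma(1)$ is an integer dividing $|G:NC|$.
\end{enumerate}
\end{ThmA}

The second result of \cite{FGS} concerns kernels.

\begin{ThmB}
With $G$ and $C$ as above, a normal subgroup $N$ of $G$ lies in the kernel of every head character if and only if $N\cap C\le C'$.
\end{ThmB}

G.~Navarro \cite{N22} extended Isaacs' construction to any saturated formation $\FF$, with an $\FF$-projector in place of $C$. Both theorems are established in \cite{FGS} for all $\FF$ containing the nilpotent groups, assuming in Theorem~A(b) that $|G|$ is odd unless $\FF$ is the formation of nilpotent groups. We prove these general versions as Theorems~\ref{A} and~\ref{B}.

The proof of Theorem~A in \cite{FGS} rests on three substantial results about abelian sections: Navarro's theorem on the transfer of extendibility \cite[Theorem~3.5]{N22}, an extension theorem of Navarro and P.~H.~Tiep (quoted as \cite[Theorem~3.5]{FGS}), and Isaacs' theory of fully ramified sections of odd order \cite[Corollary~5.9 and Theorem~9.1]{I73}. Isaacs' theory also underlies the later work on head characters in \cite{N25,Ar}. Our proof of Theorem~A needs none of the three, for two reasons.

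First, we drop the extendibility conditions from the pair series of \cite{I22,FGS}, and ask only that restriction be irreducible across the factors covered by the projector. We keep the Jordan--H\"older strategy of \cite[Theorem~5.5]{I22} and \cite[Theorem~5.3]{FGS}, but its one nontrivial step becomes a comparison of two stabilizers (Lemma~\ref{square}). Second, the only statement about extensions that is still needed (Theorem~\ref{ext}) follows from a single trace computation, the same for Carter subgroups as for groups of odd order. For Theorem~B we do quote results of \cite{N22}, which are stated in Section~\ref{secB}.

\section{Projectors and composition factors}

From now on, $\FF$ is a saturated formation containing the nilpotent groups, $G$ is a solvable group, $G^\FF$ is its $\FF$-residual and $H$ is an $\FF$-projector of $G$. Our notation for characters is that of \cite{Is}, and $\irrh S$ is the set of $H$-invariant irreducible characters of an $H$-invariant subgroup $S$. We use the following standard facts (see \cite[Section~9.5]{Rob} and \cite{DH}).

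\begin{enumerate}
\item[(P1)] The $\FF$-projectors of $G$ are conjugate and self-normalizing, and $H$ is an $\FF$-projector of every subgroup containing it. If $N\nor G$, then $HN/N$ is an $\FF$-projector, and so an $\FF$-maximal subgroup, of $G/N$. In particular $G=G^\FF H$.
\item[(P2)] $H\cap G^\FF\le (G^\FF)'$. (Apply \cite[IV.5.18]{DH} to $G/(G^\FF)'$.)
\item[(P3)] There are nonempty formations $f(p)$, one for each prime $p$, such that a solvable group $X$ lies in $\FF$ if and only if $X/\cent XV\in f(p)$ for all $p$ and all $p$-chief factors $V$ of $X$. In that case $X/\oh{p',p}X\in f(p)$ for all $p$. (See \cite[IV.3.2 and IV.4.6]{DH}.)
\end{enumerate}

Let $S\le G$ be $H$-invariant, and let $T$ be maximal among the proper $H$-invariant normal subgroups of $S$. We call $S/T$ an \emph{$H$-composition factor}, and a series $1=S_0\lhd\cdots\lhd S_r=S$ with such factors an \emph{$H$-composition series} of $S$. Since $S/T$ is a chief factor of $SH$, it is elementary abelian and is a simple $H$-module. Hence $T(H\cap S)$ is $S$ or $T$. In the first case $SH=TH$ and we say that $S/T$ is \emph{covered}. In the second, $|SH:TH|=|S:T|$ and we say that $S/T$ is \emph{avoided}. The next lemma is a familiar consequence of (P3); for Carter subgroups compare \cite[Section~2]{I22}.

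\begin{lemma}\label{type}
An $H$-composition factor $V=S/T$ of $p$-power order is covered if and only if $\oh{p'}H$ centralizes $V$.
\end{lemma}

\begin{proof}
Put $A=\oh{p'}H$. The $p'$-group $[H\cap S,A]\le A\cap S$ lies in $T$, so $A$ centralizes $V$ if $V$ is covered. Conversely, suppose that $A$ centralizes $V$. Then $\oh{p',p}H$ acts on the simple module $V$ as a normal $p$-subgroup, hence trivially. Thus $X=SH/T$ satisfies $X/\cent XV\cong H/\cent HV\in f(p)$. Also $X/V\in\FF$, being a quotient of $H$. So $X\in\FF$ by (P3), and $SH=TH$ by (P1).
\end{proof}

In particular, $H$-isomorphic factors are both covered or both avoided.

\begin{lemma}\label{fix}
Let $V=S/T$ be an avoided factor. If $V\rtimes H$ acts on a set $\Omega$ with $V$ transitive, then $H$ fixes exactly one point of $\Omega$. In particular, every $\theta\in\irrh S$ lies over a member of $\irrh T$.
\end{lemma}

\begin{proof}
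Let $V$ be a $p$-group and let $A=\oh{p'}H$. As $V$ is simple, $\cent VA=1$ by Lemma~\ref{type}. By Glauberman's lemma \cite[13.8 and 13.9]{Is}, $A$ has fixed points on $\Omega$, and $\cent VA$ permutes them transitively. So there is only one, and $H$ fixes it because $A\nor H$. For the last assertion, let $\Omega$ be the set of irreducible constituents of $\theta_T$.
\end{proof}

The following Frattini argument is that of \cite[Lemma~3.5]{I22}.

\begin{lemma}\label{unique}
If $N\nor S$ are $H$-invariant subgroups and $\theta\in\irr S$, then $\theta$ lies over at most one member of $\irrh N$.
\end{lemma}

\begin{proof}
Suppose that $\varphi$ and $\varphi^s$ lie in $\irrh N$, with $s\in S$, and let $I$ be the stabilizer of $\varphi$ in $SH$. Both $H$ and $H^{s^{-1}}$ are projectors of $I$, so $H^{s^{-1}x}=H$ for some $x\in I$. Then $s^{-1}x\in H\le I$, and $\varphi^s=\varphi$.
\end{proof}

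\section{Extensions of irreducible characters}

This section contains the only use of the hypothesis
\begin{equation}\tag{$*$}\label{hyp}
\text{$H$ is nilpotent or $|G|$ is odd,}
\end{equation}
which is inherited by the subgroups of $G$ containing $H$. We begin with a criterion whose proof is in the spirit of Glauberman's argument for coprime actions \cite{Gl}.

\begin{lemma}\label{linear}
Let $q$ be a prime, $Q$ a $q$-group, $R$ a $q'$-group and $\Psi$ a character of $Q\times R$. If some $z\in Q$ satisfies $|\Psi(zr)|=1$ for all $r\in R$, then $\Psi$ has a linear constituent.
\end{lemma}

\begin{proof}
Write $\Psi=\sum_{\mu\in\irr R}a_\mu\times\mu$, where each $a_\mu$ is zero or a character of $Q$. By orthogonality,
$$\sum_\mu|a_\mu(z)|^2=\frac1{|R|}\sum_{r\in R}|\Psi(zr)|^2=1.$$
Galois automorphisms of a cyclotomic field commute with complex conjugation. Hence all conjugates of the algebraic integer $|a_\mu(z)|^2$ lie in $[0,1]$, and it must be $0$ or $1$. So $a_\mu(z)\neq0$ for just one $\mu$. For this $\mu$ we have $|a_\mu(z)|=1$ and $\mu(1)=|\Psi(z)|=1$. The unit $a_\mu(z)$ is congruent to $a_\mu(1)$ modulo any maximal ideal over $q$, so $q\nmid a_\mu(1)$. Thus $a_\mu$ has a linear constituent $\nu$, and $\nu\times\mu$ is a linear constituent of $\Psi$.
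\end{proof}

The next statement is \cite[Theorem~3.7(b)]{FGS} for a chief factor, and is due to Navarro and Tiep in the nilpotent case. The involution that we use for groups of odd order is the classical one that splits a Weil representation into its even and odd parts (see \cite{Ge}). No properties of that representation are required.

\begin{thm}\label{ext}
Assume \eqref{hyp}. Let $S/T$ be an avoided factor, and let $\varphi\in\irrh T$ lie under $\theta\in\irrh S$. If $\gamma\in\irr{SH}$ extends $\theta$, then some irreducible constituent of $\gamma_{TH}$ extends $\varphi$.
\end{thm}

\begin{proof}
Let $W$ be a module affording $\gamma$. Let $V=S/T$, say a $p$-group, and put $V^*=\irr V$. If $[\theta_T,\varphi]=1$, then the $\varphi$-homogeneous component of $W$ is a $TH$-submodule affording the desired constituent. By the going-down theorem \cite[6.18]{Is}, we may therefore assume that $\theta_T=e\varphi$ with $e^2=|V|$. Then $SH/T$ acts by conjugation on the algebra $E={\rm End}_T(W)\cong {\rm M}_e(\C)$. It suffices to find an $H$-fixed idempotent of rank one in ${\rm M}_e(\C)$, since its image in $W$ is a $TH$-submodule affording $\varphi$ on $T$.

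Decompose $E=\bigoplus_{\alpha\in V^*}E_\alpha$ into eigenspaces for $V$. The elements of $E_\alpha$ intertwine the irreducible $S$-modules $W$ and $\alpha\otimes W$. By Schur's lemma and the equality $\dim E=|V^*|$, each $E_\alpha$ is a line spanned by an invertible element. Moreover $E_1=\C$, $E_\alpha E_\beta=E_{\alpha\beta}$, and $H$ permutes these lines as it permutes $V^*$.

\smallskip
\emph{Claim. For some prime $q\ne p$, the image of $H$ in ${\rm Aut}(E)$ lies in a subgroup $Q\times R$ that permutes the lines $E_\alpha$, where $Q$ is a $q$-group, $R$ is a $q'$-group, and some $z\in Q$ fixes no line other than $E_1$.}
\smallskip

Suppose that $H$ is nilpotent. It acts irreducibly on $V^*$, and nontrivially by Lemma~\ref{type}. Choose a prime $q$ and a $q$-element $h\in H$ whose image in $H/\cent H{V^*}$ is central and nontrivial. Then $\cent{V^*}h$ is a proper submodule, so it is trivial, and therefore $q\neq p$. Take $z$ to be the image of $h$, and $Q\times R$ the image of $H$.

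Suppose that $|G|$ is odd. Choose a basis $\alpha_1,\dots,\alpha_n$ of $V^*$ and elements $u_i\in E_{\alpha_i}$, scaled so that $u_i^p=1$. Then $u_iu_j=c_{ij}u_ju_i$ for some scalars $c_{ij}$. These relations present $E$, because the $u_i$ generate $E$ and the algebra presented is spanned by $p^n=\dim E$ monomials. The elements $u_i^{-1}$ satisfy the same relations. Hence the set $\Omega$ of automorphisms of $E$ that send every $E_\alpha$ to $E_{\alpha^{-1}}$ is nonempty. An automorphism fixing every line multiplies the $u_i$ by $p$th roots of unity, so it is induced by an element of $V$. Thus $V$ acts transitively on $\Omega$ by multiplication, and $H$ acts compatibly by conjugation. By Lemma~\ref{fix}, $H$ centralizes a unique $z\in\Omega$, and uniqueness gives $z=z^{-1}$. Take $q=2$, $Q=\langle z\rangle$ and $R$ the image of $H$. Since $p$ is odd, $z$ fixes only the line $E_1$. The claim is proved.

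\smallskip
If $r\in R$, then $z$ is a power of $zr$. So $zr$ fixes only the line $E_1=\C$, and has trace $1$ on $E$. Now ${\rm Aut}(E)={\rm SL}_e(\C)/Z$, where $Z$ is a central $p$-group. The preimage of $Q\times R$ in ${\rm SL}_e(\C)$ is therefore $\tilde Q\times\tilde R$, where $\tilde Q$ maps isomorphically onto $Q$ and $\tilde R$ is the preimage of $R$. Let $\Psi$ be its character on $\C^e$. Conjugation by $x\in\tilde Q\times\tilde R$ has trace $|\Psi(x)|^2$ on $E$, so Lemma~\ref{linear} shows that $\Psi$ has a linear constituent. By Maschke's theorem, $\tilde Q\times\tilde R$ commutes with an idempotent of rank one, as required.
\end{proof}

\section{Admissible series}

Let $S/T$ be an $H$-composition factor, $\theta\in\irrh S$ and $\varphi\in\irrh T$. We write $\theta\to\varphi$ if either
\begin{itemize}
\item $S/T$ is covered and $\theta_T=\varphi$, or
\item $S/T$ is avoided and $\theta$ lies over $\varphi$.
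\end{itemize}
By Lemma~\ref{fix}, such a $\varphi$ always exists when $S/T$ is avoided. We say that $\theta$ is \emph{admissible along} an $H$-composition series $1=S_0\lhd\cdots\lhd S_r=S$ if there are $\theta_i\in\irrh{S_i}$ with
$$\theta=\theta_r\to\theta_{r-1}\to\cdots\to\theta_0.$$
Our aim is to show that the series is irrelevant. The following lemma replaces \cite[Lemma~5.2]{FGS}, and assumes nothing about extendibility.

\begin{lemma}\label{square}
Let $S/X$ be a covered factor, let $S/Y$ be an avoided factor, and put $D=X\cap Y$. If $\beta\in\irrh Y$ lies under $\theta\in\irrh S$, then $\theta_X$ is irreducible if and only if $\beta_D$ is irreducible.
\end{lemma}

\begin{proof}
Put $V=S/Y$ and $V^*=\irr V$. As $S=XY$, restriction identifies $\Lambda=\irr{S/X}$ with $\irr{Y/D}$. By Frobenius reciprocity, $[\theta_X,\theta_X]$ is the number of $\lambda\in\Lambda$ with $\lambda\theta=\theta$, and $[\beta_D,\beta_D]$ is the number with $\lambda\beta=\beta$. We show that these two conditions on $\lambda$ are equivalent.

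By Lemma~\ref{type}, the simple $H$-module $\Lambda$ is isomorphic to neither of the simple modules $V$ and $V^*$. So every $H$-invariant subgroup of $\Lambda\times V$ or of $\Lambda\times V^*$ contains its projection to $\Lambda$.

If $\lambda\theta=\theta$, then $\lambda\beta$ lies under $\theta$, so $\lambda\beta=\beta^v$ for some $v\in V$. The group $\Lambda\times V$ acts on $\irr Y$ by multiplication and conjugation, and the stabilizer of $\beta$ is $H$-invariant. It contains $(\lambda,v^{-1})$, hence also $\lambda$.

If $\lambda\beta=\beta$, then $\lambda\theta$ is a constituent of $(\theta_Y)^S=\sum_{\kappa\in V^*}\kappa\theta$, so $\lambda\theta=\kappa\theta$ for some $\kappa$. The stabilizer of $\theta$ in $\Lambda\times V^*$ is $H$-invariant. It contains $(\lambda,\kappa^{-1})$, hence also $\lambda$.
\end{proof}

\begin{proposition}\label{JH}
If $\theta\in\irrh S$ is admissible along one $H$-composition series of $S$, then it is admissible along all of them.
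\end{proposition}

\begin{proof}
We use induction on $|S|$. In particular, for proper subgroups of $S$ we may say ``admissible'' without naming a series. By hypothesis there is a factor $S/X$ with $\theta\to\alpha$ for an admissible $\alpha\in\irrh X$. Given another factor $S/Y$, we must find an admissible $\beta\in\irrh Y$ with $\theta\to\beta$.

Put $D=X\cap Y$. Then $X/D\cong S/Y$ and $Y/D\cong S/X$ as $H$-modules. By induction, $\alpha\to\delta$ for an admissible $\delta\in\irrh D$, so it is enough to find $\beta$ with $\theta\to\beta\to\delta$.

Suppose that $S/Y$ is covered, so that $\alpha_D=\delta$. If $S/X$ is also covered, then $\theta_D=\delta$, and $\beta=\theta_Y$ works. If $S/X$ is avoided, then $\beta=\theta_Y$ is irreducible by Lemma~\ref{square}, with $X$ and $Y$ interchanged. It lies over $\delta$, and $Y/D$ is avoided, so it works again.

Suppose that $S/Y$ is avoided, and choose $\beta$ with $\theta\to\beta$. If $Y/D$ is covered, then $\theta_X=\alpha$, and $\beta_D$ is irreducible by Lemma~\ref{square}. So, whether $Y/D$ is covered or avoided, $\beta\to\delta'$ for some $\delta'\in\irrh D$. Both $\delta$ and $\delta'$ lie under $\theta$, and they are equal by Lemma~\ref{unique}.
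\end{proof}

We now simply call such a character \emph{admissible}.

\begin{corollary}\label{top}
If $N\nor G$ and $G=NH$, then $\chi\in\irr G$ is admissible if and only if $\chi_N$ is irreducible and admissible.
\end{corollary}

\begin{proof}
Use a series through $N$. All its factors above $N$ are covered.
\end{proof}

\begin{corollary}\label{down}
Assume \eqref{hyp}. If $\chi=\theta_r\to\cdots\to\theta_0$ along a series $1=S_0\lhd\cdots\lhd S_r=G$, then each $\theta_i$ extends to an irreducible constituent $\gamma_i$ of $\chi_{S_iH}$.
\end{corollary}

\begin{proof}
Start with $\gamma_r=\chi$. Given $\gamma_i$, take $\gamma_{i-1}=\gamma_i$ if $S_i/S_{i-1}$ is covered, and apply Theorem~\ref{ext} if it is avoided.
\end{proof}

\section{$\FF'$-characters}

We recall Navarro's recursive definition of the set $\irrf G$ of \emph{$\FF'$-characters} (\cite{N22}; see \cite[Section~4]{FGS} for the present setting). If $G=H$, it is the set of linear characters. Otherwise put $K=G^\FF$ and $L=K'$, so that $LH<G$. Then $\chi\in\irr G$ belongs to $\irrf G$ when $\chi_K$ is irreducible and $\chi$ lies over $\psi_L$ for some $\psi\in\irrf{LH}$. For the formation of nilpotent groups, these are the head characters.

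\begin{proposition}\label{same}
Every $\FF'$-character of $G$ is admissible. If \eqref{hyp} holds, then every admissible character of $G$ is an $\FF'$-character.
\end{proposition}

\begin{proof}
We use induction on $|G|$. If $G=H$, the admissible characters are the linear ones, by Corollary~\ref{top} with $N=1$. Otherwise let $K$ and $L$ be as above, and let $\chi\in\irr G$. Both conditions imply that $\chi_K$ is irreducible (by the definition and by Corollary~\ref{top}), so we assume this. The factors above $K$ are covered, and those between $L$ and $K$ are avoided by (P2). Hence arrows lead from $\chi$ down to some $\varphi\in\irrh L$. By Lemma~\ref{unique} and Proposition~\ref{JH}, $\varphi$ is the only member of $\irrh L$ under $\chi$, and $\chi$ is admissible if and only if $\varphi$ is.

Suppose that $\chi$ lies over $\psi_L$ with $\psi\in\irrf{LH}$. By induction $\psi$ is admissible, so $\psi_L$ is irreducible and admissible by Corollary~\ref{top}. Thus $\varphi=\psi_L$, and $\chi$ is admissible.

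Conversely, suppose that $\chi$ is admissible and that \eqref{hyp} holds. By Corollary~\ref{down}, $\varphi$ extends to some $\psi\in\irr{LH}$, and $\psi$ is admissible by Corollary~\ref{top}. By induction $\psi\in\irrf{LH}$, and so $\chi\in\irrf G$.
\end{proof}

\begin{rem}
Head characters can also be defined by \emph{strong pair series} (see \cite{I22} and \cite[Section~5]{FGS}). These are chains of characters $\theta_i\in\irrh{S_i}$ along an $H$-composition series, each lying under the next, such that $\theta_i$ extends to $S_iH$. The agreement of the two definitions need not be quoted. In a strong series, if $S_i/S_{i-1}$ is covered, then $\theta_{i-1}$ extends to $S_i$, and Gallagher's theorem gives $\theta_i\to\theta_{i-1}$. So the top character is admissible. Under \eqref{hyp}, the converse is Corollary~\ref{down}.
\end{rem}

\section{Theorem A}

The following is \cite[Theorem~6.4]{FGS}. When $\FF$ is the formation of nilpotent groups, \eqref{hyp} holds and we obtain Theorem~A.

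\begin{thm}\label{A}
Let $\FF$ be a saturated formation containing the nilpotent groups, and let $H$ be an $\FF$-projector of a solvable group $G$. Suppose that $\chi\in\irrf G$ and $N\nor G$.
\begin{enumerate}
\item[(a)] Exactly one irreducible constituent $\theta$ of $\chi_N$ is $H$-invariant.
\item[(b)] The quotient $\chi(1)/\theta(1)$ is an integer dividing $|G:NH|$.
\item[(c)] If $H$ is nilpotent or $|G|$ is odd, then some $\gamma\in\irrf{NH}$ lies under $\chi$ and extends $\theta$. Every member of $\irrf{NH}$ under $\chi$ equals $\lambda\gamma$ for a linear character $\lambda$ of $NH/N$.
\end{enumerate}
\end{thm}

\begin{proof}
Choose an $H$-composition series $1=S_0\lhd\cdots\lhd S_r=G$ with $S_m=N$. By Propositions~\ref{same} and~\ref{JH}, there is a chain $\chi=\theta_r\to\cdots\to\theta_0$ along it. Then $\theta=\theta_m$ is $H$-invariant and admissible, and Lemma~\ref{unique} gives (a).

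The integer $\theta_i(1)/\theta_{i-1}(1)$ is $1$ if $S_i/S_{i-1}$ is covered. If this factor is avoided, the integer divides $|S_i:S_{i-1}|=|S_iH:S_{i-1}H|$ by \cite[11.29]{Is}. Multiplying over $m<i\le r$ gives (b).

For (c), Corollary~\ref{down} provides a constituent $\gamma$ of $\chi_{NH}$ that extends $\theta$. By Corollary~\ref{top} and Proposition~\ref{same}, applied to $NH$, we have $\gamma\in\irrf{NH}$. If $\delta\in\irrf{NH}$ lies under $\chi$, the same two results show that $\delta_N$ is irreducible. It is $H$-invariant, so $\delta_N=\theta$ by (a), and Gallagher's theorem completes the proof.
\end{proof}

The hypothesis in (c) cannot be omitted. As observed in \cite{FGS}, the conclusion fails for \texttt{SmallGroup(48,28)} and the formation of supersolvable groups.

\section{Theorem B}\label{secB}

Here we use the count $|\irrf G|=|H:H'|$ of \cite[Theorem~A]{N22}, which is due to Isaacs \cite{I22} for Carter subgroups.

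If \eqref{hyp} fails, we need one more result, \cite[Theorem~3.5(c)]{N22}. In the notation of Proposition~\ref{same}, it says that if $\theta\in\irrh K$ lies over $\varphi\in\irrh L$, then $\theta$ extends to $G$ if and only if $\varphi$ extends to $LH$. The proof of Proposition~\ref{same} used \eqref{hyp} only to extend $\varphi$ to $LH$. So, with this result, the $\FF'$-characters and the admissible characters coincide in all cases.

The theorem below is equivalent to \cite[Theorem~7.5]{FGS} and contains Theorem~B. The count is used there for one implication; here it gives both.

\begin{thm}\label{B}
Let $\FF$ be a saturated formation containing the nilpotent groups, and let $H$ be an $\FF$-projector of a solvable group $G$. A normal subgroup $N$ lies in the kernel of every $\chi\in\irrf G$ if and only if $N\cap H\le H'$. Consequently, the intersection of these kernels is the largest normal subgroup with the latter property.
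\end{thm}

\begin{proof}
Take an $H$-composition series of $G$ through $N$. A factor above $N$ is covered by $H$ if and only if the corresponding factor of $G/N$ is covered by $HN/N$. Since $1_N$ is admissible, a character of $G/N$ is admissible for $HN/N$ exactly when its inflation to $G$ is admissible. The number of $\FF'$-characters of $G$ with $N$ in their kernel is therefore
$$|\irrf{G/N}|=|H:H'(N\cap H)|.$$
This equals $|\irrf G|=|H:H'|$ if and only if $N\cap H\le H'$.
\end{proof}

\end{document}
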